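# The Approximability Threshold of the α-MST is π/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $\alpha$-spanning tree ($\alpha$-ST) of a set of $n$ points in the plane is a spanning tree in which the edges at each vertex fit in a cone of angle $\alpha$. An $\alpha$-MST is an $\alpha$-ST of minimum total length. Constant-factor approximations of the $\alpha$-MST are known for every $\alpha\ge\frac{\pi}{2}$. We show that this is the whole range in which they exist. For every fixed $\alpha<\frac{\pi}{2}$ and $\varepsilon>0$, no polynomial-time algorithm achieves ratio $n^{1-\varepsilon}$, unless P = NP. This is essentially tight, since every $\alpha$-ST is an $(n-1)$-approximation.

We also show that the difficulty lies in meeting the angle bound precisely. For every $\alpha$ and all $\delta,\varepsilon>0$, we compute in time $2^{\mathrm{poly}(\log n,\,1/\delta,\,1/\varepsilon)}$ an $(\alpha+\delta)$-ST whose weight is at most $1+\varepsilon$ times that of an $\alpha$-MST. In contrast, the lower bound survives an extra angle of $n^{-\varepsilon}$.

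## 1 Introduction

Let $P$ be a set of $n$ points in the plane and let $0<\alpha<2\pi$. A spanning tree of $P$ is an *$\alpha$-ST* if, for each $p\in P$, some cone of angle $\alpha$ with apex $p$ contains all the edges incident to $p$. The weight $\omega(\cdot)$ of a set of edges is the sum of their lengths. An *$\alpha$-MST* is a lightest $\alpha$-ST, and we denote its weight by $\mathrm{OPT}_\alpha(P)$. Aschner and Katz [5] introduced these trees to model networks of directional antennas.

For $\alpha\ge\frac{\pi}{3}$ an $\alpha$-ST always exists and can be found in polynomial time [1, 2, 11]. For smaller angles it may not exist. Computing an $\alpha$-MST is NP-hard for $\alpha=\frac{2\pi}{3}$ and $\alpha=\pi$ [5], so the main question is how well it can be approximated.

The known algorithms compare their output with the ordinary minimum spanning tree. This comparison fails below $\frac{\pi}{2}$ (see [6, 7]). Place $n-1$ points on a tiny vertical segment and one point far to its right. No point can have both a vertical edge and an edge to the far point, so the only $\alpha$-ST is a star of $n-1$ long edges. This example rules out one method of analysis, but it leaves open whether good algorithms exist. To our knowledge, nothing better than the trivial ratio $n-1$ was known for $\alpha<\frac{\pi}{2}$, and no hardness of approximation was known for any angle.

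In this paper, we settle the approximability of the problem for narrow angles. Theorem 3.4 states that for every $\alpha<\frac{\pi}{2}$ the ratio $n^{1-\varepsilon}$ cannot be achieved in polynomial time, unless P = NP. Under the Exponential Time Hypothesis (ETH) [12], it also excludes the ratio $n/\log^{c}n$, for some constant $c$. The hard point sets are in general position and have an obvious $\alpha$-ST, namely a star. Thus the best achievable ratio jumps from a constant at $\frac{\pi}{2}$ to $n^{1-o(1)}$ just below it. The orientation and power assignment problem of Aschner, Katz and Morgenstern [6] has the same threshold (Corollary 3.5).

Theorem 4.4 provides a way around this barrier. If the cones may be wider by an arbitrarily small constant, then one can come within $1+\varepsilon$ of $\mathrm{OPT}_\alpha(P)$ in quasi-polynomial time, for every $\alpha>0$. We do not know whether this can be done in polynomial time.

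We now outline the proofs. In the lower bound, almost all lines spanned by the points are nearly horizontal. A variable is a single point, which can face left or right but not both. A clause is a tiny, nearly collinear cluster of many points, tilted by about $\alpha$. Such a cluster can be attached cheaply only through an edge whose slope passes a threshold. The difficulty is to position everything so that each clause sees its own variables beyond its threshold, and nothing else, while the distances between clauses and variables stay polynomially related. We do this by winding the rows of a formula around the corners of a parallelogram, with the variables on four parabolic arcs.

In the algorithm, we cut the point set by a random square and reroute the cut edges through a few vertices. An edge can be rerouted if the optimal tree has nearly parallel edges both behind it and ahead of it. We show that this lets a polylogarithmic number of vertices serve all the cut edges. The cost is charged to the optimal $\alpha$-ST itself.

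We turn to earlier work. Aschner and Katz [5] obtained ratios 2, 6 and 16 for $\alpha=\pi$, $\frac{2\pi}{3}$ and $\frac{\pi}{2}$, respectively. The ratio for $\frac{2\pi}{3}$ was improved to $\frac{16}{3}$ by Biniaz et al. [9] and to 4 by Ashur and Katz [7]. Biniaz, Daliri and Moradpour [10] improved the ratio for $\frac{\pi}{2}$ to 10. Their bound is relative to the minimum spanning tree, so it applies to all $\alpha\ge\frac{\pi}{2}$.

Our clause clusters develop the collinear example above, and our reduction starts from a theorem of de Berg and Khosravi [8]. Our algorithm follows the general plan of Arora [3] and Mitchell [13], which Arora and Chang [4] applied to bounded-degree trees. The choice of the cutting square is in the style of Smith and Wormald [14].

## 2 Preliminaries

The *inclination* of a non-vertical line is its angle with the $x$-axis, taken in $(-\frac{\pi}{2},\frac{\pi}{2})$. We use the following fact several times. For vectors $v\ne0$ and $w$,

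$$|w|\le t|v|,\ t<1\quad\Longrightarrow\quad \angle(v,v+w)\le\arcsin t\le \tfrac{\pi}{2}t. \tag{1}$$

**Definition 2.1.** A *grid formula* of size $M$ consists of a set of *variables* $V\subseteq\{0,1,\dots,M\}^2$ and a set of *clauses* $C\subseteq\{0,\frac12,1,\dots,M\}\times\{0,1,\dots,M\}$. The second coordinate is the *row*. The *head* and the *body* of a clause $c=(u,t)$ are, respectively,
$$\{(j,t)\in V:|j-u|\le1\}\qquad\text{and}\qquad\{(j,t-1)\in V:|j-u|\le1\}.$$
These are the *variables of $c$*. A truth assignment satisfies $c$ if some variable in its head is true or some variable in its body is false.

De Berg and Khosravi [8] proved that satisfiability is NP-complete for formulas $\psi$ given with a crossing-free drawing of the following kind. The variables $x_1,\dots,x_r$ are disjoint segments on a horizontal line. Each clause has at most three literals, all positive or all negative. It is drawn as a horizontal segment joined to its variables by vertical legs. The positive clauses lie on one side of the line and the negative clauses on the other.

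**Claim 2.2.** *Such a formula $\psi$ can be transformed in polynomial time into a grid formula $\Phi$ of size $O(|\psi|)$ that is satisfiable if and only if $\psi$ is.*

*Proof.* By repeatedly eliminating pure literals, we may assume that every variable occurs with both signs. By doubling a leg, we may assume that every clause has two or three occurrences.

List the positive occurrences from left to right. They are grouped by variable, in the order $x_1,\dots,x_r$. Remove the positive clauses in order of distance from the line. Since the drawing has no crossings, the occurrences of each clause are consecutive in the list when it is removed. The same holds for the negative clauses.

We build $\Phi$ row by row, placing variables only at positions $(j,t)$ with $j+t$ even. The available clauses then read as follows, where positions that hold no variable are dropped:

- $(j\pm\frac12,t)$, with $j+t$ odd, reads $(j,t-1)\Rightarrow(j\pm1,t)$;
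- $(j,t)$, with $j+t$ odd, reads $(j,t-1)\Rightarrow(j-1,t)\vee(j+1,t)$;
- $(j,t)$, with $j+t$ even, reads $(j-1,t-1)\wedge(j+1,t-1)\Rightarrow(j,t)$.

To *carry* a variable left or right is to create a variable in the next row, one step to that side, together with a clause of the first kind. A row is *packed* if consecutive variables are at distance 2. Each of the following operations turns a packed row into a packed row.

- *Split* or *copy* a variable $y$ at position $j$. Create $z,z'$ at $j\pm1$ and carry the other variables away from $j$. A split adds $y\Rightarrow z\vee z'$. A copy adds $y\Rightarrow z$ and $y\Rightarrow z'$.
- *Join* or *merge* variables $y,y'$ at $j\pm1$. Create $z$ at $j$ and carry the others towards $j$. A join adds $y\wedge y'\Rightarrow z$. A merge adds $y\Rightarrow z$ and $y'\Rightarrow z$.
- *Open* at a place $j$ between two neighbors, at an end of the row, or in an empty row. Carry all variables away from $j$, and then split the vacant position $j$. This inserts neighbors $z,z'$ with the clause $z\vee z'$.
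- *Close* neighbors $y,y'$. Join them without creating $z$, and use one more row to carry all variables towards the gap. This removes $y,y'$ and adds $\neg y\vee\neg y'$.

Start with an empty row and proceed in four stages.

1. Insert the positive clauses in reverse order of removal, each by an open, followed by a split if it has three occurrences. The row now lists the positive occurrences.
2. Merge the occurrences of each $x_i$ into one variable $X_i$.
3. Copy each $X_i$ until there is one variable for each negative occurrence of $x_i$.
4. Remove the negative clauses in order, each by a close, preceded by a join if it has three occurrences.

There are $O(|\psi|)$ operations, so after a translation $\Phi$ has size $O(|\psi|)$.

Suppose that $\psi$ is satisfied. Give every grid variable that represents $x_i$, or an occurrence of it, the value of $x_i$. Give a variable that is split the disjunction of its two parts, and the result of a join the conjunction of its two parts. Let carrying preserve values. This satisfies $\Phi$.

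Conversely, suppose that $\Phi$ is satisfied, and set $x_i=X_i$. Each positive clause has a true occurrence at the end of stage 1, and truth propagates from it to the corresponding $X_i$. If all the variables of a negative clause were true, truth would propagate to both variables of its close operation, which is impossible. ∎

## 3 Replacing a grid formula by a point set

Fix $\alpha<\frac{\pi}{2}$. Let $\Phi=(V,C)$ be a grid formula of size $M$ with $C\neq\emptyset$. We may assume that $M$ is larger than any given constant. The construction has two phases. The first assigns a *site* to each variable and each clause. The second flattens the picture and replaces the clause sites by clusters.

### 3.1 Placing the sites

We use four *corners* $K_i$, with indices modulo 4, and the following constants.

| $i$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $K_i$ | $(0,0)$ | $(1,-1)$ | $(3,1)$ | $(2,2)$ |
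| $s_i$ | $1$ | $-1$ | $1$ | $-1$ |
| $d_i$ | $1$ | $-1$ | $-1$ | $1$ |
| $L_i$ | $2$ | $1$ | $2$ | $1$ |

Put $f_i=d_i\cdot(1,s_i)$. Then
$$K_{i-1}=K_i+L_if_i,\qquad f_{i-1}=-f_{i+1},\qquad d_{i-1}=s_id_i=-d_{i+1}.$$
Define local coordinates at corner $i$ by $[a,b]_i=K_i+af_{i+1}+bf_i$. The relations above give
$$[a,b]_{i-1}=[-b,\;L_i+a]_i. \tag{2}$$
If two points differ by $(\Delta a,\Delta b)$ in the coordinates of corner $i$, then their horizontal difference and the slope of their line satisfy
$$\Delta x=d_i(\Delta b-s_i\Delta a),\qquad s_i\cdot\text{slope}=\frac{\Delta b+s_i\Delta a}{\Delta b-s_i\Delta a}. \tag{3}$$

Let $\xi=1/(c_0M^6)$, where $c_0$ is a sufficiently large absolute integer constant. Let $o_i=-\xi(\frac54s_i+d_iM)$. A variable or clause $(u,t)$ has *rank* $U=u+Mt$ and is placed near corner $i=t\bmod4$, as follows:

$$\text{a variable at }\ \Big[a,\ -\frac{s_i(a-o_i)^2}{2L_{i+1}}\Big]_i\ \text{ with } a=\xi d_iU,\qquad\quad \text{a clause at }\ \Big[\xi\big(d_iU-\tfrac54\big),\ -\tfrac52s_i\xi\Big]_i .$$

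We add two *hub* sites, $(-5,0)$ and $(8,0)$, and we identify variables and clauses with their sites.

Ranks from different rows at the same corner differ by at least $3M$. Hence, for a clause $c$ at corner $i$:

- its head consists of the variables $v$ at corner $i$ with $|U_v-U_c|\le1$;
- its body consists of the variables $v$ at corner $i-1$ with $|U_v-U_c+M|\le1$.

For the other variables at these corners, the respective quantity is at least $\frac32$.

For a clause $c$ at corner $i$, put $s_c=s_i$. For any other site $q$, let $\sigma(c,q)$ be $s_c$ times the slope of the line $cq$.

**Claim 3.1.** *The sites have the following properties.*

*(a) Any two sites differ by at least $\xi/5$ in their $x$-coordinates, and their line has slope at most 22 in absolute value.*

*(b) For each clause $c$ one can compute a threshold $\tau_c\in[\frac12,2]$ such that $\sigma(c,q)\ge\tau_c+\xi^2/16$ if $q$ is a variable of $c$, and $\sigma(c,q)\le\tau_c-\xi^2/16$ for every other site $q\ne c$.*

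*(c) For each variable $v$, the clauses with $v$ in their head lie on one side of $v$ (left or right), and the clauses with $v$ in their body lie on the other.*

*Proof.* Put $\mu=\xi M^2$. The numbers $o_i$ and the local coordinates of the variables and clauses are all $O(\mu)$. Moreover, $\mu^2\le\xi/c_0$ and $\mu^3=\xi^2/c_0$. The constants in the $O(\cdot)$ terms below do not depend on $c_0$.

We begin with (b). Let $c=[a_c,b_c]_i$, and abbreviate $s=s_i$, $L=L_i$, $o=o_{i-1}$ and $A=sa_c$. Define
$$g_c=-\frac{A}{L-b_c}+\frac{A^2+2Ao-(5\xi/4)^2}{2L^2},\qquad \tau_c=\frac{1+g_c}{1-g_c}.$$
Then $g_c=-A/L+O(\mu^2)$ and $\tau_c=1+O(\mu)$. We consider the possible locations of $q$.

**$q$ is at corner $i-1$.** Write $q=[a,b]_{i-1}$. By (2) and (3),
$$\sigma(c,q)=\frac{1+g}{1-g},\qquad\text{where}\quad g=-\frac{sb+A}{L-b_c+a}.$$
Thus $\sigma(c,q)-\tau_c=(2+O(\mu))(g-g_c)$.

If $q$ is a variable, then $sb=(a-o)^2/(2L)$. We expand the denominator and complete the square:
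$$g=-\frac{A}{L-b_c}+\frac{2Aa-(a-o)^2}{2L^2}+O(\mu^3)=g_c+\frac{(5\xi/4)^2-(a-o-A)^2}{2L^2}+O(\mu^3).$$
Since $s_id_i=d_{i-1}$ and $o=\xi(\frac54s-d_{i-1}M)$, we have
$$a-o-A=\xi d_{i-1}(U_q-U_c+M).$$
Therefore $g-g_c\ge\frac{9}{128}\xi^2-O(\mu^3)$ if $q$ is in the body of $c$, and $g-g_c\le-\frac{11}{128}\xi^2+O(\mu^3)$ otherwise.

If $q$ is a clause, then $sb=\frac52\xi$, so $g-g_c=-\frac{5\xi}{2L}+O(\mu^2)$. In all three cases (b) follows.

**$q$ is a variable at corner $i$.** Put $D=d_i(U_q-U_c)$. For the vector $q-c$ we have $\Delta a=\xi(\frac54+D)$ and $s\Delta b=\frac52\xi+O(\mu^2)$. By (3),
$$\Delta x=sd_i\,\xi\Big(\frac54-D+O(1/c_0)\Big),\qquad \sigma(c,q)-1=\frac{2(\frac54+D)}{\frac54-D+O(1/c_0)}. \tag{4}$$
If $q$ is in the head of $c$, then $|D|\le1$ and $\sigma(c,q)\ge1.2$. Otherwise $|D|\ge\frac32$ and $\sigma(c,q)\le0.85$.

**$q$ is any other site.** If $q$ is a clause at corner $i$, then $\Delta b=0$ and $\sigma(c,q)=-1$. If $q$ is at corner $i+1$, then $\sigma(c,q)=-1+O(\mu)$. If $q$ is at corner $i+2$, then $\sigma(c,q)$ is $\frac13+O(\mu)$ for even $i$ and $-3+O(\mu)$ for odd $i$. If $q$ is a hub, then $|\sigma(c,q)|\le\frac13+O(\mu)$. This proves (b).

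Part (a) is clear for pairs that involve a hub or two different corners. Two variables, or two clauses, at the same corner have $|\Delta a|\ge\xi/2$ and $\Delta b=O(\mu^2)$, so (a) follows from (3). For a variable and a clause at the same corner, it follows from (4), since $|\frac54-D|\ge\frac14$.

For (c), let $v$ be at corner $i$. If $v$ is in the head of $c$, then by (4) the $x$-coordinate of $v-c$ has sign $s_id_i=-d_{i+1}$. If $v$ is in the body of $c$, then $c$ is at corner $i+1$ and $v-c=L_{i+1}f_{i+1}+O(\mu)$, so this sign is $d_{i+1}$. ∎

We call the side of $v$ that is reserved in (c) for clauses with $v$ in their head the *true side* of $v$, and the other its *false side*. An assignment chooses a side for each variable. It satisfies a clause $c$ if and only if $c$ lies on the chosen side of one of its variables.

### 3.2 Forming the clusters

Fix a rational constant $\theta$ with $0<\theta\le\frac14\min\{\alpha,\frac{\pi}{2}-\alpha\}$. Multiply the $y$-coordinates of all sites by $\eta=\theta/22$. Every line through two sites now has inclination in $[-\theta,\theta]$. Put
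$$\varphi_c=\arctan(\eta\tau_c)\in(0,\theta),\qquad \gamma=\eta\xi^2/128 .$$
The derivative of $\arctan$ is at least $\frac12$ on $[-1,1]$. So, by Claim 3.1(b), $s_c$ times the inclination of $cq$ is at least $\varphi_c+4\gamma$ if $q$ is a variable of $c$, and at most $\varphi_c-4\gamma$ otherwise.

Let $N\ge M$ be an integer, to be chosen later, and let $\lambda=\min\{\gamma\xi/16,\,1/N\}$. The set $P$ has one point for each variable, one point for each hub, and a *cluster* $P_c$ of $N$ points for each clause $c$. We require two properties.

- **(P1)** Every point is within distance $\lambda$ of its site.
- **(P2)** Every line through two points of $P_c$ has inclination within $\gamma$ of $s_c(\alpha+\varphi_c)$.

To obtain $P_c$, take a vector $u_c$ of length between $\frac12$ and 1 whose inclination is within $\gamma/2$ of $s_c(\alpha+\varphi_c)$. Use the points $c+\frac{j\lambda}{2N}u_c$, for $j=1,\dots,N$.

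We can also put $P$ in general position on a polynomial grid. By (1), both properties survive if each point moves by at most $\zeta=\gamma\lambda/(32N)$. Let $n=|P|$, and move the points one at a time onto the grid of mesh $1/\lceil n^2/\zeta\rceil$. Each point has an $n^2\times n^2$ array of available positions, and fewer than $n^2/2$ lines must be avoided. So we can ensure that no three points are collinear. After scaling, the coordinates are integers bounded by a polynomial in $n$. We keep the unscaled coordinates in the analysis.

By (P1), (1) and Claim 3.1(a), we also have the following.

- **(P3)** Two points with different sites are at distance at least $\xi/10$ and have the same left-to-right order as their sites. The inclination of their line is within $\gamma$ of that of the line through their sites.

In particular, the star centered at the left hub is an $\alpha$-ST of $P$, since $2(\theta+\gamma)\le4\theta\le\alpha$.

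### 3.3 Correctness

Let $k=O(M^2)$ be the number of sites.

**Claim 3.2.** *If $\Phi$ is satisfiable, then $\mathrm{OPT}_\alpha(P)\le16k$.*

*Proof.* Fix a satisfying assignment. Connect the two hubs, and connect each variable to the hub on its chosen side. For each clause $c$, pick a variable $v$ of $c$ such that $c$ lies on the chosen side of $v$. Let $p$ be the leftmost point of $P_c$ if $v$ is to the right of $c$, and the rightmost point otherwise. Connect $p$ to $v$ and to all the other points of $P_c$. The result is a spanning tree.

At a hub or a variable, all edges go to the same side and have inclination at most $\theta+\gamma$ in absolute value. So they span an angle of at most $\alpha$.

The edges at $p$ also go to one side. Multiplied by $s_c$, the inclination of $pv$ lies in $[\varphi_c+3\gamma,\ \theta+\gamma]$, and the inclinations of the other edges lie within $\gamma$ of $\alpha+\varphi_c$. All these values belong to $[\varphi_c+3\gamma,\ \alpha+\varphi_c+\gamma]$, an interval of length less than $\alpha$. The remaining vertices are leaves.

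The tree has $k-1$ edges between different sites, each of length at most 14. It has fewer than $kN$ edges inside clusters, each of length at most $2\lambda\le2/N$. ∎

**Claim 3.3.** *Let $\mathcal T$ be an $(\alpha+\gamma)$-ST of $P$. Then either a satisfying assignment of $\Phi$ can be read off from $\mathcal T$, or there is a cluster in which every point has an edge leaving the cluster. In the latter case, $\omega(\mathcal T)\ge N\xi/10$.*

*Proof.* A variable cannot have edges both to the left and to the right, since they would form an angle of at least $\pi-2(\theta+\gamma)>\alpha+\gamma$. Thus $\mathcal T$ chooses a side for each variable.

Suppose that in every cluster some point has no edge leaving the cluster, and consider a clause $c$. Follow a path in $\mathcal T$ from such a point of $P_c$ to a hub. This path contains consecutive edges $p'p$ and $pq$, with $p',p\in P_c$ and $q\notin P_c$.

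Assume that $q$ is not a variable of $c$. By (P2) and (P3), the inclinations of the two edges differ by at least
$$(\alpha+\varphi_c-\gamma)-(\varphi_c-3\gamma)=\alpha+2\gamma,$$
and by at most $\alpha+2\theta+2\gamma\le\frac{\pi}{2}$. Hence both angles between their supporting lines are at least $\alpha+2\gamma$, which is a contradiction. So $q$ is a variable of $c$, and $c$ lies on its chosen side. Thus every clause is satisfied.

In the remaining case, $\mathcal T$ has $N$ distinct edges that leave one cluster, and (P3) gives the weight bound. ∎

**The gap.** We have $N\le n\le kN$. The ratio between the bounds of Claims 3.3 and 3.2 is
$$\frac{N\xi}{160k}\ge\frac{n\xi}{160k^2}=\Omega(n/M^{10}),$$
and $\gamma=\Theta(M^{-12})$. So for large $M$ the ratio exceeds $n/M^{13}$, and $\gamma\ge M^{-13}$. If $\Phi$ is satisfiable, then any $(\alpha+M^{-13})$-ST of weight at most $(n/M^{13})\,\mathrm{OPT}_\alpha(P)$ therefore yields a satisfying assignment.

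For $N=M^{\lceil13/\varepsilon\rceil}$, the construction takes polynomial time and $M^{13}\le n^\varepsilon$.

For the bound under ETH, start from a 3-SAT formula with $m$ clauses. It gives a grid formula with $M\le m^d$, for an absolute constant $d$. Take $N=2^{\lceil\sqrt m\rceil}$. Then $M^{13}\le\log^{26d}n$, and a running time polynomial in $n$ is $2^{O(\sqrt m)}$. By [12], solving 3-SAT in this time contradicts ETH.

**Arbitrary real angles.** To choose the vectors $u_c$, it suffices to know $\alpha$ to within $\gamma/8$. If $\alpha$ is not efficiently computable, we try all the polynomially many multiples of $\gamma/8$ in $(0,\frac{\pi}{2})$. Each trial satisfies (P1), so its point set has an $\alpha$-ST, and at least one trial also satisfies (P2). We run the approximation algorithm on each set and test the assignments obtained.

We have proved the following theorem.

**Theorem 3.4.** *Fix $0<\alpha<\frac{\pi}{2}$ and $\varepsilon>0$. Unless P = NP, no polynomial-time algorithm computes, for every planar $n$-point set $P$ that has an $\alpha$-ST, an $(\alpha+n^{-\varepsilon})$-ST of weight at most $n^{1-\varepsilon}\,\mathrm{OPT}_\alpha(P)$. In particular, the $\alpha$-MST cannot be approximated within $n^{1-\varepsilon}$.*

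*This holds even if $P$ is in general position, has polynomially bounded integer coordinates, and has an $\alpha$-ST that is a star. Under ETH, it holds with $n^\varepsilon$ replaced by $\log^c n$, for an absolute constant $c$.*

Every spanning tree has weight between $\mathrm{diam}(P)$ and $(n-1)\,\mathrm{diam}(P)$. Hence, for $\frac{\pi}{3}\le\alpha<\frac{\pi}{2}$, the constructions of [1, 2, 11] are optimal approximation algorithms up to a factor of $n^\varepsilon$, and up to a polylogarithmic factor under ETH.

In the *orientation and power assignment* problem, each point $p$ receives a cone of angle $\alpha$ and a range $r_p$. Two points are adjacent if each lies within the cone and the range of the other. The goal is a connected graph that minimizes $\sum_p r_p^\beta$, for a constant $\beta\ge1$. A constant-factor approximation for $\alpha=\frac{\pi}{2}$ is given in [6].

**Corollary 3.5.** *For every fixed $\alpha<\frac{\pi}{2}$, $\beta\ge1$ and $\varepsilon>0$, orientation and power assignment cannot be approximated within $n^{1-\varepsilon}$ in polynomial time, unless P = NP.*

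*Proof.* In the tree of Claim 3.2, $k$ points need range at most 14 and the others need range at most $2/N$. So its cost is $O(k)$. Every feasible solution contains an $\alpha$-ST. By Claim 3.3, it either yields a satisfying assignment or costs at least $N(\xi/10)^\beta$. The ratio is $\Omega(n/M^{6\beta+4})$, and we take $N$ to be a sufficiently large power of $M$. ∎

## 4 Trading angle for weight

In this section $\alpha$ is arbitrary, $0<\delta,\varepsilon\le1$, and $P$ has an $\alpha$-MST $\mathcal T^*$. We assume that $\alpha+\delta<2\pi$, since otherwise a minimum spanning tree will do.

Fix a family $\mathcal W$ of $O(1/\delta)$ cones of angle $\alpha+\delta$ such that every cone of angle $\alpha+\delta/2$ with the same apex is contained in one of them. Once each point has been assigned a cone from $\mathcal W$, a segment is *admissible* if each of its endpoints lies in the cone of the other. A spanning tree of admissible segments is an $(\alpha+\delta)$-ST. For the analysis, assign to each point $p$ a cone that contains all directions within $\delta/4$ of the edges of $\mathcal T^*$ at $p$.

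Let $\kappa=\delta/24$. Divide the directions into $O(1/\kappa)$ *classes*, each contained in a closed convex cone of half-angle $\kappa$. We use the same letter for a class and its cone. An *arc* $(p,q)$ is an oriented edge of $\mathcal T^*$, with *tail* $p$ and *head* $q$. Its class is that of $q-p$.

**Observation 4.1.** *Let $p$ be the tail of an arc of class $K$, and let $q$ be the head of a possibly different arc of class $K$. If $q-p=v+w$, where $0\ne v\in K$ and $|w|\le2\kappa|v|$, then $pq$ is admissible.*

Indeed, by (1), the direction of $q-p$ is within $4\kappa+2\kappa=\delta/4$ of the directions of both arcs.

We call a pair $(x,y)$ a *bypass* for the arc $(p,q)$ if the segments $xy$, $py$ and $xq$ are all admissible.

### 4.1 Grouping the short edges

Fix an integer $m\ge2$ and a set $S\subseteq P$ with $|S|>20$. Let $E$ be the set of edges of $\mathcal T^*$ with both endpoints in $S$.

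Take a smallest closed axis-parallel square that contains at least $|S|/20$ points of $S$, and let $\ell>0$ be its side length. Let $Q_t$ be the concentric square of side $t\ell$. Nine squares of side less than $\ell$ cover $Q_2$. So, for $1\le t\le2$, each of $S\cap Q_t$ and $S\setminus Q_t$ has at most $\frac{19}{20}|S|$ points.

An edge is *cut* by $Q_t$ if exactly one of its endpoints is in $Q_t$. Put $r=\ell/m$. An edge of $E$ is *tiny* if its length is less than $\ell/(8n)$, and *long* if its length exceeds $r$. It is *short* if it is neither tiny nor long and it lies in $Q_3$. Every edge of $E$ that is cut by some $Q_t$, $1\le t\le2$, is of one of these types.

Orient the short edges arbitrarily. For a short arc $e=(p,q)$ of class $K$, define two points.

- Among the tails $x$ of short arcs of class $K$ with $p-x\in K$ and $|px|\le r$, let $x(e)$ be one farthest from $p$.
- Among the heads $y$ of short arcs of class $K$ with $y-q\in K$ and $|qy|\le r$, let $y(e)$ be one farthest from $q$.

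The points $p$ and $q$ themselves are candidates. Put $\rho(e)=\min\{|x(e)q|,\,|p\,y(e)|\}$. A sum of vectors in $K$ lies in $K$ and is at least as long as each summand. Hence
$$|pq|\le\rho(e)\le2r,\qquad \rho(e)\ge\min\{|x(e)p|,\,|q\,y(e)|\}. \tag{5}$$
The *scale* of $e$ is the power of two $h$ with $h\le\rho(e)<2h$. There are $O(\log n)$ scales.

Two short arcs are in the same *group* if they have the same class and the same scale $h$, their tails share a cell of a fixed grid of side $\kappa h$, and so do their heads. The endpoints of the arcs in a group form a set of diameter at most $3h$.

**Claim 4.2.** *The arcs of each group have a common bypass in $S$, all of whose segments have length at most $3r$. The number of groups of a given class and scale $h$ is $O(\kappa^{-4}m\ell/h)$.*

*Proof.* Pick an arc $e'=(p',q')$ of the group, and put $x=x(e')$ and $y=y(e')$. The vector $y-x$ lies in $K$ and has length at most $3r$. The vectors $q'-x$ and $y-p'$ lie in $K$ and have lengths between $h$ and $2r$. For any arc $(p,q)$ of the group, $|pp'|$ and $|qq'|$ are at most $\sqrt2\kappa h$. Observation 4.1 now gives the first assertion.

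For the second, regard the axis of $K$ as pointing upwards. Cover $Q_3$ by $O(m\ell/(\kappa h))$ rectangles of width $\kappa h$ and height $r/2$. Consider the arcs of class $K$ and scale $h$ whose tails lie in one such rectangle. Let $(p_-,q_-)$ and $(p_+,q_+)$ be those with the lowest and the highest tail. We show that every tail is within vertical distance $10h$ of $p_-$ or of $p_+$.

Suppose that this fails for $e=(p,q)$. Then $r>40h$. The vector $p-p_-$ has vertical component more than $10h$, horizontal component at most $\kappa h$, and length at most $r$. So $p_-$ is a candidate for $x(e)$, and $|x(e)p|\ge10h$.

The arcs under consideration lie in $K$ and are shorter than $2h$. Hence $q_+-q$ has vertical component at least $8h$, horizontal component at most $5\kappa h$, and length at most $r/2+3h\le r$. So $q_+$ is a candidate for $y(e)$, and $|q\,y(e)|\ge8h$. By (5), $\rho(e)\ge8h$, which is a contradiction.

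The tails in the rectangle therefore occupy $O(1/\kappa)$ grid cells. Given the cell of the tail, there are $O(1/\kappa^2)$ possible cells for the head. Thus each rectangle accounts for $O(\kappa^{-3})$ groups. ∎

### 4.2 Rerouting the cut edges

**Claim 4.3.** *There are $t\in[1,2]$ and a set $Z\subseteq S$ of $O(\kappa^{-5}m^4\log n)$ points with the following property. Put $S_1=(S\cap Q_t)\setminus Z$ and $S_2=(S\setminus Q_t)\setminus Z$. Let $G$ be a connected graph of admissible segments on $P$ whose edges inside $S$ are exactly $E$. Then one can delete all edges between $S_1$ and $S_2$, and add admissible segments inside $S$ that are incident to $Z$, so that $G$ remains connected and its weight grows by at most $49\,\omega(E)/m$.*

*Proof.* Choose $t$ uniformly in $[1,2]$. A set of diameter $D$ has points both inside and outside $Q_t$ with probability at most $2D/\ell$. Therefore:

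- some tiny edge is cut with probability less than $\frac14$;
- the expected number of cut short edges is at most $2\omega(E)/\ell$;
- by Claim 4.2, the expected number of groups that contain a cut edge is $O(\kappa^{-4}m)$ for each class and scale, and so $O(\kappa^{-5}m\log n)$ in total.

By Markov's inequality, there is a $t$ for which no tiny edge is cut, at most $8\omega(E)/\ell$ short edges are cut, and $O(\kappa^{-5}m\log n)$ groups contain a cut edge. For each of these groups, put the two points of its bypass $(x,y)$ into $Z$ and add $xy$ to $G$.

Next, orient each cut long edge from the inside of $Q_t$ to the outside. Group these arcs by class and by the cell containing their tail, in a grid of side $\kappa r/m$. There are $O(\kappa^{-3}m^4)$ such groups. Let $(x,y)$ be a shortest arc of a group, and put $x$ and $y$ into $Z$. Every arc $(p,q)$ of the group satisfies $|px|\le\sqrt2\kappa r/m$ and $|pq|\ge|xy|>r$. By Observation 4.1, $(x,y)$ is a bypass for $(p,q)$. Moreover, $|py|$ and $|xq|$ are at most $(1+\frac1m)|pq|$.

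Now delete the edges between $S_1$ and $S_2$ one at a time. Let $(p,q)$ be the current arc and $(x,y)$ its bypass. The edge $xy$ is in $G$, and it is never deleted because $x,y\in Z$. So, if the deletion disconnects $G$, then $x$ and $y$ are in the same component. If this is the component of $q$, add $py$. Otherwise, add $xq$. This restores connectivity.

Each cut short edge accounts for at most two new segments of length at most $3r$. Their total length is at most $6r\cdot8\omega(E)/\ell=48\,\omega(E)/m$. Replacing the long edges increases the weight by at most $\omega(E)/m$. ∎

Fix a point $p_0\in P$, and start with $G=\mathcal T^*$ and $S=P\setminus\{p_0\}$. Apply Claim 4.3 to $S$, and then recursively to $S_1$ and $S_2$. When $|S|\le20$, take $Z=S$ and stop. An application to $S$ changes only edges inside $S$, and it changes no edge inside $S_1$ or inside $S_2$. So the hypothesis of the claim holds throughout.

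The recursion has depth $O(\log n)$, and the sets at any one depth are disjoint. The total increase in weight is thus $O(\log n/m)\cdot\omega(\mathcal T^*)$. For a suitable $m=O(\varepsilon^{-1}\log n)$, we obtain a connected graph $G^*$ of admissible segments with
$$\omega(G^*)\le(1+\varepsilon)\,\mathrm{OPT}_\alpha(P).$$
At every node of the recursion, $G^*$ has no edge between $S_1$ and $S_2$, and $|Z|\le z$ for a bound $z=O(\delta^{-5}\varepsilon^{-4}\log^5n)$ with $z\ge20$.

### 4.3 The algorithm

A *subproblem* $(S,B,\Pi)$ consists of disjoint sets $S,B\subseteq P$, an assignment of cones from $\mathcal W$ to the points of $B$, and a partition $\Pi$ of $B$. A *solution* assigns cones to the points of $S$ and selects admissible segments on $S\cup B$, each with an endpoint in $S$. These segments must connect every point of $S$ to some point of $B$, and must connect the points of each block of $\Pi$ to one another.

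If $S=\emptyset$, the only candidate is the empty set of segments. Otherwise, we try all combinations of the following choices.

1. A partition $S=Z\cup S_1\cup S_2$ with $|Z|\le z$ and $|S_1|,|S_2|\le\frac{19}{20}|S|$, where $S_1$ is the part of $S\setminus Z$ inside some axis-parallel rectangle.
2. Cones for the points of $Z$, and a set $F$ of admissible segments on $B\cup Z$, each with an endpoint in $Z$.
3. Partitions $\Pi_1,\Pi_2$ of $B\cup Z$ with the following property. If each of their blocks is regarded as connected, then together with $F$ they connect every point of $Z$ to $B$ and connect each block of $\Pi$.

For each combination, we recursively solve $(S_1,B\cup Z,\Pi_1)$ and $(S_2,B\cup Z,\Pi_2)$. If both calls succeed, we form the union of their solutions with $F$. We return the lightest union found, or fail if there is none.

The initial call has $S=P\setminus\{p_0\}$ and $B=\{p_0\}$, and we try every cone for $p_0$. The output is a spanning tree of the lightest graph returned.

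**Correctness.** By choice 3 and induction, everything returned is a solution of its subproblem. So the initial call returns a connected graph of admissible segments, if it succeeds.

To bound the weight, consider a node $S$ of the recursion that produced $G^*$. Let $B$ consist of $p_0$ and the sets $Z$ of all proper ancestors of this node, with the cones used in the analysis. Let $G^*_S$ be the set of edges of $G^*$ with an endpoint in $S$. All these edges lie in $S\cup B$. Since $G^*$ is connected, they connect every point of $S$ to $B$. Let $\Pi$ be the partition of $B$ induced by the components of $G^*_S$.

We claim that the call $(S,B,\Pi)$ returns a solution of weight at most $\omega(G^*_S)$. The set $G^*_S$ is the disjoint union of $G^*_{S_1}$, $G^*_{S_2}$ and a set $F$ as in choice 2. The algorithm tries this decomposition, together with the partitions induced by $G^*_{S_1}$ and $G^*_{S_2}$. The claim follows by induction. At the root, it bounds the weight of the output by $\omega(G^*)$.

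**Running time.** The recursion has depth $O(\log n)$, so $|B\cup Z|=O(z\log n)$ in every call. A call tries at most $n^{O(z)}\,\delta^{-O(z)}\,2^{O(z^2\log^2n)}$ combinations. Raising this bound to the power $O(\log n)$ bounds the total number of steps, with lengths compared on a real RAM. This proves the following theorem.

**Theorem 4.4.** *Let $0<\alpha<2\pi$ and $0<\delta,\varepsilon\le1$, and let $P$ be a set of $n$ points in the plane that has an $\alpha$-ST. One can compute, in time $2^{(\log n/(\delta\varepsilon))^{O(1)}}$, an $(\alpha+\delta)$-ST of $P$ of weight at most $(1+\varepsilon)\,\mathrm{OPT}_\alpha(P)$.*

For $\alpha<\frac{\pi}{2}$, an exponential dependence on some power of $1/\delta$ is necessary under ETH. Indeed, apply Section 3 with $N=M^{14}$ and $\delta=\gamma=\Theta(M^{-12})$. A running time of $2^{O(\delta^{-c'})+\mathrm{polylog}\,n}$, for a sufficiently small constant $c'>0$, would then solve 3-SAT in subexponential time.
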